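\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hL}{\widehat L}
\newcommand{\hh}{\widehat h}
\newcommand{\hq}{\widehat q}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\solE}{\mathcal Sol^{\mathsf E}}
\newcommand{\CE}{\C^{\mathsf E}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
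\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stokes multipliers of Fourier transforms]{A closed formula for the Stokes multipliers of Fourier transforms on the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular holonomic $\D$-module on the affine line, a theorem of Malgrange, proved topologically by D'Agnolo, Hien, Morando and Sabbah, expresses the Stokes multipliers of the Fourier-Laplace transform as triangular matrices with entries $\pm u_iv_j$. We extend this formula to every holonomic module, with no condition on its singular points, slopes, ramification or vanishing cycles. Each Stokes factor at infinity is a product $YGX$. Here $G$ counts the crossings of explicit paths with weights $\pm uv$, and $X$, $Y$ come from the Gauss decomposition of matrices of the same kind. We also obtain closed formulas for the monodromy and the Stokes gradings of the transform at finite distance.
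\end{abstract}

\keywords{Holonomic D-module, Fourier transform, Stokes matrix, enhanced ind-sheaf, rapid decay cycle}
\subjclass[2020]{34M40, 44A10, 32C38}

\maketitle

\section*{Introduction}

Consider a holonomic module $\M$ over the Weyl algebra in one variable $z$, and its Fourier-Laplace transform $\hM$, a holonomic module in the dual variable $w$. Both are classified by topological data, and one would like a formula for the data of $\hM$ in terms of those of $\M$.

When $\M$ is regular at all points of the projective line, its data form a quiver $(\Psi,\Phi_c,u_c,v_c)_{c\in\Sigma}$. The Stokes multipliers of $\hM$ at infinity are then two triangular matrices whose off-diagonal entries are $\pm u_{c'}v_c$. This goes back to Malgrange \cite{Mal91}, and its topological form is the main theorem of D'Agnolo, Hien, Morando and Sabbah \cite[\S5.2]{DHMS20}. The purpose of this paper is to remove the regularity assumption.

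We first specify what is to be computed. If several levels occur, two half-planes no longer suffice to describe a Stokes structure, and sectorial trivializations are far from unique. There is however a canonical one in each non-singular direction, the Stokes grading, which analytically is given by multisummation. By Stokes multipliers we mean the transition matrices between these gradings. They are the matrices which define Stokes local systems and wild character varieties \cite{Boa21}.

Our result is the following. Fix a generic direction $\theta=\arg w$. We enlarge $\Sigma$ by the stationary points $p$ of the functions $\lambda+zw$, where $\lambda$ runs through the leading terms of the exponents of $\M$ (at infinity, those of degree $>1$). Each $p$ comes with a vector space $\Phi_p$ and two explicit paths $\ell_p$, $\ell'_p$. These carry maps $v_p\colon\Phi_p\to L$ and $u_p\colon L\to\Phi_p$, where $L$ is the local system of solutions of $\M$. Drawing $\ell_p$ for $\theta$ and $\ell'_{p'}$ for a second direction $\theta'$, set
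\[
G(\theta',\theta)_{p'p}=\sum_{z\in\ell_p\cap\ell'_{p'}}\pm\,u_{p'}(z)\,v_p(z).
\]
The matrix $G(\theta,\theta)$ has a Gauss decomposition $Y_\theta^{-1}X_\theta^{-1}$ with respect to an explicit order, and $X_\theta$, $Y_\theta$ are alternating sums of products of its entries. Theorem~\ref{thm:main} states that, for $\theta'$ in an explicit interval around $\theta$, the Stokes multiplier of $\hM$ from $\theta$ to $\theta'$ is
\[
Y_{\theta'}\;G(\theta',\theta)\;X_\theta .
\]
For regular $\M$ one has $X=Y=1$, and this is the formula of \cite{DHMS20}.

Theorem~\ref{thm:finite} gives the monodromy of $\hM$ and its Stokes gradings at the finite singular points. The two theorems together determine the whole Stokes local system of $\hM$, hence the connection underlying $\hM$. We do not compute the canonical and variation maps of $\hM$ at finite distance; when $\M$ is simple they carry no further information. The stationary phase formula is used as a known result.

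Sections~\ref{sec:stokes} and~\ref{sec:fourier} contain the preliminaries on Stokes gradings and on cycles. The two theorems are proved in Sections~\ref{sec:infty} and~\ref{sec:finite}, and Section~\ref{sec:ex} treats special cases. Appendix~\ref{app} justifies our model for the enhanced solutions.

We end with a comparison to earlier work. General holonomic modules were studied by Malgrange \cite{Mal91} and by Mochizuki \cite{Moc10,Moc18}. The monograph \cite{Moc18} determines the Stokes structure of $\hM$ for every $\M$, in the language of Stokes shells, through local Fourier transforms and successive extensions. What we add is a closed formula for the Stokes multipliers themselves. Explicit results of this kind were known for special classes, such as modules of pure Gaussian type \cite{Sab16,Hoh22}. Dou\c cot and Hohl deduced from \cite{Moc18} an algorithm for connections without finite singularities whose exponents are monomials with the same degree and modulus \cite{DH24}, and then closed formulas for symmetric irregular classes, under a condition on the formal monodromy \cite{DH26}. Both papers pose the case with singularities at finite distance as an open problem.

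Our proof does not use the results of \cite{Moc18}, but several of its ingredients come from the literature. Rapid decay cycles \cite{BE04} through saddle points are used in \cite{Moc10,Moc18,KT23}. Truncation by level and the use of decaying solutions and growing quotients are central in \cite{Moc18}. The nested annuli are those of Boalch's fission \cite{Boa14}. The sums defining $X$ and $Y$ are analogous to the Picard-Lefschetz expansions used in \cite{KSS20} in the regular case.

\section{Stokes data}\label{sec:stokes}

Let $\M$ be an algebraic holonomic $\D$-module on $\V=\C_z$, smooth outside a finite set $\Sigma$. Let $L$ be its local system of holomorphic solutions on $\Omega=\V\setminus\Sigma$. Near $c\in\Sigma\cup\{\infty\}$ we use the coordinate $x=z-c$ (or $x=z$ if $c=\infty$) and the angle $\vp=\arg x$.

\subsection{Stokes gradings}
(See \cite{Boa21}.)
An exponent at $c$ is a finite sum $q$ of monomials $\kappa x^d$, where $d$ is rational, negative if $c\in\Sigma$ and positive if $c=\infty$. If the leading term has degree $d$, the \emph{level} of $q$ is $k=|d|$. The level of $0$ is $0$. We always count $0$ among the exponents of $\M$, and at $\infty$ also the linear terms of the exponents of level $1$, if necessary with multiplicity zero.

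Write $q'<_\vp q$ if the leading term of $q-q'$ has positive real part in the direction $\vp$, and $q'\prec_\vp q$ if it is real and positive. The direction $\vp$ is \emph{singular} if $q'\prec_\vp q$ for two exponents of $\M$. The growth of solutions defines the Stokes filtration of $L_\vp$ for the order $<_\vp$, with graded pieces $\gr_q$.

By \cite[Theorem~1.1]{Boa21}, which builds on \cite{MR91,LR94}, there is a unique locally constant family of gradings $L_\vp\simeq\bigoplus_q\gr_q$, for $\vp$ non-singular, such that:
\begin{enumerate}[(S1)]
\item the gradings split the Stokes filtration wherever $<_\vp$ is a total order;
\item the two gradings adjacent to a singular direction $\vp$ define the same filtration for the order $\prec_\vp$.
\end{enumerate}
These are the \emph{Stokes gradings}, and ``component'' will refer to them. The matrix of the parallel transport between two non-singular directions is a \emph{Stokes multiplier}. Across a single singular direction it is the \emph{Stokes factor} $S_\vp\in1+\bigoplus_{q'\prec_\vp q}\Hom(\gr_q,\gr_{q'})$.

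For $z$ near $c$, the \emph{height} $h(\sigma)$ of $\sigma\in L_z$ is the maximum of $\Re q(z)$ over the nonzero components of $\sigma$. By (S2) this also makes sense in singular directions. We extend $h$ to $\Omega$ by multiplying the functions $\Re q$ by subanalytic cut-off functions.

\subsection{Truncations}
A \emph{ball} $B$ is the set of those exponents $q$ for which $q-q_0$ has level $\le k$, or level $<k$, for given $q_0$ and $k$. If $q'\prec_\vp q''\prec_\vp q$ with $q,q'\in B$, then $q''\in B$. The principal submatrices of the $S_\vp$ indexed by $B$ glue $\bigoplus_{q\in B}\gr_q$ into a local system $L^B$ with Stokes gradings. In a non-singular direction there are an inclusion $\iota^B_\vp\colon L^B_\vp\to L_\vp$ and a projection $\pi^B_\vp\colon L_\vp\to L^B_\vp$. In a singular direction, (S2) gives:
\begin{equation}\label{eq:jump}
\iota^B_{\vp-0}-\iota^B_{\vp+0}\ \text{ has only components $q\notin B$ with $q\prec_\vp B$.}
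\end{equation}
We write $L^{\le k}$ and $L^{<k}$ when $q_0=0$. For a monomial $\lambda$, we write $L^\lambda$ when $B$ consists of the exponents with leading term $\lambda$. Thus $L^{\le k}_\vp$ is graded by the monomials $\lambda$ of level $k$ and by $\lambda=0$, the last summand being $L^{<k}_\vp$.

\subsection{Valleys and hills}
A \emph{valley} (resp.\ \emph{hill}) of a monomial $\lambda$ of level $k>0$ is a maximal interval of directions on which $\Re\lambda<0$ (resp.\ $\Re\lambda>0$). It has length $\pi/k$. Let $a$ be the centre of a valley of $\lambda$, and $b$ the centre of a hill of $\lambda'$, both monomials having level $k$. After choosing a side of $a$ and of $b$, we extend the maps
\[
v=\iota^\lambda_{a\pm0},\qquad u=\pi^{\lambda'}_{b\pm0}
\]
to all $\vp\in\R$ by parallel transport \emph{in $L^{\le k}$}.

\begin{lemma}\label{lem:chain}
Let $\vp,\vp'$ be non-singular with $|\vp-\vp'|\le\pi/k$, and let $\tau$ be the transport in $L^{\le k}$ from $\vp$ to $\vp'$. The diagonal blocks $\tau_{\lambda\lambda}$ are the transports in the corresponding truncations. If $\tau_{\lambda'\lambda}\ne0$ and $\lambda'\neq\lambda$, then:
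\begin{enumerate}[\rm(i)]
\item $\Re\lambda'<\Re\lambda$ at $\vp'$, provided that $|\vp-\vp'|\le\pi/2k$;
\item $\Im(\lambda'-\lambda)$ has at $\vp$ the sign of $d(\vp'-\vp)$.
\end{enumerate}
Moreover, the maps $u$ and $v$ satisfy:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item If $|a-b|<\pi/k$, then $uv=0$. If $|a-b|=\pi/k$ and the chosen sides face each other, then $uv$ is the transport in $L^\lambda$ for $\lambda'=\lambda$, and $uv=0$ otherwise.
\item $u\,\iota^{<k}_\vp=0$ if $|\vp-b|<\pi/k$, and $\pi^{<k}_\vp v=0$ if $|\vp-a|<\pi/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\tau$ as a product of Stokes factors. A term of $\tau_{\lambda'\lambda}$ which does not stay in one summand gives a relation $\lambda-\lambda'=\nu_1+\dots+\nu_n$ with $n\ge1$, where each $\nu_i$ is a monomial of level $k$ that is positive in some direction between $\vp$ and $\vp'$. At $\vp$, each $\Im\nu_i$ has the sign of $d(\vp-\vp')$. This gives $\lambda\ne\lambda'$ and (ii). Under the assumption of (i), each $\Re\nu_i$ is positive at $\vp'$.

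A sum of nonzero numbers with arguments in $[0,\pi)$, or in $(-\pi,0]$, is never real and negative. If $|a-b|<\pi/k$, this excludes a relation $-\lambda'=-\lambda+\sum\nu_i$, as one sees by evaluating at $b$. The same argument with $\lambda=0$, or with $\lambda'=0$, gives (iv). If $|a-b|=\pi/k$ and the sides face each other, then at $a$ the monomial $\lambda-\lambda'$ is real, while $\sum\nu_i$ is not.
\end{proof}

\subsection{A criterion}
Fix a direction $\vp_0$ and a partition of the exponents into balls. Suppose given two gradings which split the Stokes filtration at $\vp_0-0$ and at $\vp_0+0$. Choose a splitting valid on a neighbourhood of $\vp_0$, and let $Z_\pm$ be the transition matrices from the two gradings to it. The transition between the given gradings is $T=Z_+^{-1}Z_-$.

\begin{lemma}\label{lem:crit}
Assume that $T_{q'q}=0$ whenever $q,q'$ lie in different balls and the leading term of $q-q'$ is not real at $\vp_0$. Then, for $q,q'$ in different balls, $T_{q'q}=0$ unless $q'\prec_{\vp_0}q$. Moreover $T_{BB}=(Z_+)_{BB}^{-1}(Z_-)_{BB}$ for each ball $B$ of the partition.
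\end{lemma}

\begin{proof}
If there is only one ball, there is nothing to prove. Otherwise let $k$ be the highest level of a difference of exponents, and let $\nu(q)$ be the value at $e^{i\vp_0}$ of the term of level $k$ in $q$. The function $\nu$ is constant on each ball. The matrices $Z_\pm$ are block triangular for $\Re\nu$, hence so is $T$. By assumption $T$ preserves $\Im\nu$. So an entry $T_{q'q}$ with $\nu(q)\ne\nu(q')$ vanishes unless $\nu(q)-\nu(q')>0$.

On a diagonal block for $\Re\nu$, the matrix $T$ is block diagonal for $\nu$, and $Z_+$ is block triangular. Hence the relation $Z_-=Z_+T$ passes to the diagonal blocks for $\nu$. We conclude by induction, applied to each fibre of $\nu$.
\end{proof}

\section{Fourier transform}\label{sec:fourier}

\subsection{Enhanced solutions}\label{sse:model}
(See \cite{DK16,DK18}.)
Let $F_\Omega$ be the sheaf on $\Omega\times\R_t$ obtained from the pull-back of $L$ by dividing out the germs $\sigma$ with $h(\sigma)+t<0$. The restriction of $\solE(\M)$ to $\Omega$ is $\CE\ctens F_\Omega$; this is how enhanced solutions encode the Stokes filtration, see \cite[\S9.8]{DK16} and \cite[\S6]{DK18}.

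Let $\V'$ be obtained from the real blow-up of $\V$ at $\Sigma$ by gluing a disc $D_c$ to each boundary circle, and let $\varpi\colon\V'\to\V$ collapse these discs. Suppose given on each $D_c$ a perverse sheaf $P_c$ which equals $\gr_0[1]$ outside the centre. We glue $F_\Omega[1]$ and the $P_c\boxtimes\C_{\{t\ge0\}}$ along the circles, by lifting sections of $\gr_0$ to solutions of moderate growth. Two lifts differ by a rapidly decaying solution, so they have the same image in $F_\Omega$ near the circle. Call $F$ the resulting complex on $\V'\times\R$.

\begin{lemma}\label{lem:model}
There are perverse sheaves $P_c$ such that $\solE(\M)[1]\simeq\CE\ctens R\varpi_*F$.
\end{lemma}

The proof is in Appendix~\ref{app}. If $\M$ is regular at $c$, then $P_c$ is its usual perverse sheaf of solutions near $c$.

We give a crossing of two oriented curves $\ell,\ell'$ the sign $(\ell\cdot\ell')=+1$ if their tangents form a positive frame. A curve $\ell$ with coefficient $\sigma$ defines a class of degree one, whose integral along $\ell'$ is $\sum(\ell\cdot\ell')\sigma$. Let $\ell$ be an outgoing radius of the open disc $D_c$, and $\ell'$ a different, incoming radius. The vanishing cycles are
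\[
\Phi_c=H^0_\ell(D_c;P_c)\xrightarrow{\ \sim\ }H^0_{\mathrm c}(\ell';P_c).
\]
Restriction to the punctured disc gives $v_c\colon\Phi_c\to\gr_0|_\ell$. Extension by zero from the punctured radius gives $u_c\colon\gr_0|_{\ell'}\to\Phi_c$.

\subsection{Cycles and cocycles}\label{sse:cycles}
We use the kernel $e^{zw}$. The enhanced solutions of $\hM$ are the enhanced Fourier-Sato transform of those of $\M$, up to a shift (\cite{KS16}, \cite[\S3.4]{DHMS20}). Let $F^{w,s}$ be the restriction of $F$ to the graph $t=\Re zw-s$. On $\Omega$, the sheaf $F^{w,s}[-1]$ is the quotient of $L$ by the germs whose \emph{total height} $h+\Re zw$ is less than $s$. The stalk of the transform at $(w,-s)$ is $R\Gamma_{\mathrm c}(\V';F^{w,s})$.

Let $\hL$ and $\hh$ be the local system and the height function of $\hM$. By \cite[Proposition~4.7.9]{DK16}, an isomorphism $\CE\ctens F_1\simeq\CE\ctens F_2$ comes from morphisms between $F_1$ and $F_2$ which are inverse to each other up to a fixed translation in $t$. Applying \S\ref{sse:model} to $\hM$, we get
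\begin{equation}\label{eq:hatL}
\begin{gathered}
\hL_w\simeq\varprojlim_{s\to-\infty}H^0_{\mathrm c}(\V';F^{w,s}),\\
\hh(\xi)=\inf\{s\;;\ \xi\text{ vanishes in }H^0_{\mathrm c}(\V';F^{w,s})\}+O(1),
\end{gathered}
\end{equation}
uniformly in $w$.

A \emph{cycle} is a finite sum of oriented curves with flat coefficients in $L$, without boundary in $\Omega$, whose ends are of two kinds. Either the total height tends to $-\infty$ along the end, or the end continues an outgoing radius of some $D_c$ carrying a class $\eta\in\Phi_c$, and then its coefficient is $v_c\eta\in\gr_0\subset L$.

A \emph{cocycle} is defined dually, its coefficients being flat linear maps $u$ from $L$ to a fixed vector space. The \emph{depth} of $u$ is the least total height of a $\sigma$ with $u\sigma\ne0$. Along an end, either the depth tends to $+\infty$, or the curve continues along an incoming radius with coefficient $u_c$, composed with the projection onto $\gr_0$.

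By \eqref{eq:hatL}, a cycle defines an element of $\hL_w$, and integration along a cocycle defines a linear map on $\hL_w$. Both are flat in $w$, and unchanged by deformations during which the conditions at the ends hold uniformly. The value of a cocycle on a cycle is the sum of the terms $\pm u\sigma$ over their crossings, where a meeting at the centre of $D_c$ contributes $\eta$. A cycle of total height at most $s$ has $\hh\le s+O(1)$. A cocycle of depth at least $s$ kills the classes with $\hh\le s-O(1)$.

A curve near $c$ with a coefficient $\sigma$ in a truncation $L^B$ has a \emph{lift}. It is obtained by giving the curve the coefficient $\iota^B_\vp\sigma$ and attaching, at each singular direction, a radial ray to $c$ which carries the jump \eqref{eq:jump}. Homotopic curves have homologous lifts. To achieve general position we move these rays slightly off the singular directions.

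Replacing $(L,q,w)$ by $(L^*,-q,-w)$ exchanges cycles with cocycles and valleys with hills. All constructions below are symmetric under this exchange, and ``dually'' refers to it.

\subsection{Stationary phase}\label{sse:phase}
(See \cite{Mal91,Sab08,DK18,DK20}.)
Let $\lambda=\kappa x^d$ be the leading term of an exponent at $c$, with $d<0$ or $d>1$. A \emph{stationary point} $p$ over $c$, of level $k=|d|$, is a solution $x_p(w)$ of $d\lambda/dx+w=0$, together with the determination of $\lambda$ used. Set
\[
\zeta_p=x_pw,\qquad\Phi_p=L^\lambda_{\arg x_p}.
\]
Then $\lambda(x_p)=-\zeta_p/d$, and $\zeta_p$ is a monomial in $w$ of degree $d/(d-1)$. If $q$ has leading term $\lambda$, the function $q+zw$ has a critical point $x^*\sim x_p$ as $w\to\infty$. Its critical value, modulo bounded functions, is
\begin{equation}\label{eq:legendre}
\hq_p=cw+(1-1/d)\,\zeta_p+o(\zeta_p),
\end{equation}
where the term $cw$ is omitted if $c=\infty$. For two such exponents, the leading term of $\hq_p-\hq\,'_p$ is that of $q-q'$, evaluated at $x_p$. So $q\mapsto\hq_p$ respects the orders $<$ and $\prec$. We also regard each $c\in\Sigma$ as a stationary point of level $0$, with space $\Phi_c$, exponent $cw$, and $\zeta_c=0$.

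The stationary phase formula states that the exponents of $\hM$ at $\infty$ are the $\hq_p$, with multiplicity $\dim\gr_q$, and the $cw$, with multiplicity $\dim\Phi_c$. The exponents attached to a given $p$ form a ball.

\section{Stokes phenomena at infinity}\label{sec:infty}

\subsection{Paths and crossings}

\begin{convention}\label{con:generic}
A direction $\theta=\arg w$ is \emph{generic} if the following conditions hold. They exclude finitely many directions.
\begin{enumerate}[(a)]
\item For $p$ of positive level, $\zeta_p$ is neither real nor imaginary, and $\arg x_p$ is non-singular. The leading term of the difference of two distinct exponents in \S\ref{sse:phase} is neither real nor imaginary.
\item The directions $-\theta$ and $\pi-\theta$ are non-singular at each point of $\Sigma\cup\{\infty\}$. At $\infty$, so are the directions at distance $\pi/2k$ from them, for every level $k>1$.
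\end{enumerate}
\end{convention}

For generic $\theta$, the space $\Phi_\theta=\bigoplus_p\Phi_p$ is graded by the exponents of $\hM$, through the Stokes gradings of the $L^\lambda$. We measure angles by $\omega=\vp+\theta=\arg xw$. For $p$ of level $k>0$, let $\omega_p=\arg\zeta_p\in(-\pi,\pi)$, let $\eps=\eps_p$ be its sign, and set
\begin{equation}\label{eq:ab}
\begin{aligned}
a_p&=\omega_p-\frac{\eps\pi-\omega_p}{k},&\quad b_p&=\omega_p+\frac{\omega_p}{k}&&\text{if }c\in\Sigma,\\
a_p&=\omega_p-\frac{\omega_p}{k},& b_p&=\omega_p+\frac{\eps\pi-\omega_p}{k}&&\text{if }c=\infty.
\end{aligned}
\end{equation}
These are the centres of a valley and of a hill of $\lambda$, on either side of $x_p$, and $b_p-a_p=\eps\pi/k$.

Around each $c\in\Sigma\cup\{\infty\}$, and very near to it, choose disjoint annuli $A_{c,k}$, one for each level, with the lower levels nearer to $c$.

\begin{definition}
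Let $p$ lie over $c$ and have level $k>0$.
\begin{enumerate}[(i)]
\item The path $\ell_p$ starts at the angle $a_p+\eps0$ on the boundary circle of $A_{c,k}$ nearest to $c$. It turns inside $A_{c,k}$ up to the angle $\eps\pi$, and then follows the half-line $\omega=\eps\pi$ to $z=\infty$.
\item The path $\ell'_p$ comes from $z=\infty$ along the half-line $\omega=0$. It turns inside $A_{c,k}$ up to the angle $b_p-\eps0$, and ends on the boundary circle nearest to $c$.
\item Along $\ell_p$, the map $v_p\colon\Phi_p\to L$ equals $\iota^\lambda$ at the starting point. It is continued in $L^{\le k}$ inside the annulus, where it is composed with $\iota^{\le k}_\vp$, and in $L$ along the half-line. Along $\ell'_p$, the map $u_p\colon L\to\Phi_p$ is obtained in the same way from $\pi^\lambda$ at the end point. The fibres of $L^\lambda$ between $a_p+\eps0$ and $b_p-\eps0$ are identified with $\Phi_p$ by transport.
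\end{enumerate}
For $p=c\in\Sigma$, the paths are the half-lines $\omega=\pi$ and $\omega=0$ through the centre of $D_c$. They carry $v_c$ and $u_c$, where $\gr_0$ is viewed as a summand of $L$.
\end{definition}

Let $k_0$ be the least level $>1$ of $\M$ at infinity, with $k_0=\infty$ if there is none. Let $\theta,\theta'$ be generic with
\begin{equation}\label{eq:range}
|\theta-\theta'|<\pi(1-1/k_0).
\end{equation}
Draw the $\ell_p$ for $\theta$ and the $\ell'_{p'}$ for $\theta'$, in general position, and define $G(\theta',\theta)\colon\Phi_\theta\to\Phi_{\theta'}$ by
\begin{equation}\label{eq:G}
G(\theta',\theta)_{p'p}=\sum_{z\in\ell_p\cap\ell'_{p'}}(\ell_p\cdot\ell'_{p'})_z\;u_{p'}(z)\,v_p(z).
\end{equation}
For $p=p'=c$, the centre of $D_c$ contributes the identity. Write $G_\theta=G(\theta,\theta)$.

A \emph{block} is the set of stationary points with given $(c,k,\eps)$. Each $c\in\Sigma$ is a block by itself.

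\begin{lemma}\label{lem:gram}
For $p'\ne p$, one has $(G_\theta)_{p'p}=0$ unless $p,p'$ lie in the same block and $|\omega_{p'}|>|\omega_p|$. The entry $(G_\theta)_{pp}$ is $1$ for $p=c$, is $\eps_p$ for the other points over $\Sigma$, and is $-\eps_p$ for the points over $\infty$.
\end{lemma}

\begin{proof}
Paths attached to different points of $\Sigma$ are disjoint, because their half-lines lie on distinct parallel lines.

At $\infty$, the arc of $\ell_p$ lies in $0<\eps\omega\le\pi$ and that of $\ell'_p$ in $0\le\eps\omega<\pi$. So these paths only contribute within their own block. There, the intersection number of $\ell_p$ and $\ell'_{p'}$ is $-\eps$ if $|a_p|<|b_{p'}|$, and $0$ otherwise. Since
\[
|b_{p'}|-|a_p|=\pi/k+(1-1/k)(|\omega_{p'}|-|\omega_p|),
\]
Lemma~\ref{lem:chain}(iii) gives the claim.

Now let $p,p'$ lie over $c\in\Sigma$. If their levels differ, any crossing is between the arc of higher level $k$ and the half-line of the other path. Since $|b_m|<\pi+\pi/k$ and $\eps_ma_m>-\pi/k$ for all $m$ of level $k$, it lies at angular distance less than $\pi/k$ from the hill or valley centre of that arc. It contributes $0$ by Lemma~\ref{lem:chain}(iv).

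If both have level $k>0$, assume by symmetry that $\eps_p=1$, and put
\[
\Delta_n=b_{p'}-a_p-2\pi n=\pi/k+(1+1/k)(\omega_{p'}-\omega_p)-2\pi n .
\]
On the universal cover of the annulus, $\ell_p$ crosses the translate of $\ell'_{p'}$ by $-2\pi n$ in two cases: positively if $n\ge0$ and $\Delta_n>0$, and negatively if $n<0$ and $\Delta_n<0$. In the second case $\Delta_n>-\pi/k$. In the first, $\Delta_n\ge\pi/k$ forces either $\omega_{p'}>\omega_p$, or $\omega_{p'}=\omega_p$ and $n=0$. We conclude again by Lemma~\ref{lem:chain}(iii).
\end{proof}

\subsection{Stokes multipliers}\label{sse:XY}
Order each block by the weights
\[
\mu_p=|\Im\zeta_p|^{1-d},
\]
which are distinct for generic $\theta$. On a block, write $G_\theta=e(1+N)$, with $e=\pm1$ and $N$ strictly triangular. Define block diagonal matrices $X_\theta$ and $Y_\theta$ by
\begin{equation}\label{eq:XY}
\begin{aligned}
X_{mp}&=\phantom{e}\sum_{p=m_0,\dots,m_n=m}(-1)^nN_{m_nm_{n-1}}\cdots N_{m_1m_0},\\
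Y_{pm}&=e\sum_{m=m_0,\dots,m_n=p}(-1)^nN_{m_nm_{n-1}}\cdots N_{m_1m_0}.
\end{aligned}
\end{equation}
Both sums run over the chains with $n\ge0$ and $\mu_{m_i}\ge\mu_p$ for all $i$. In other words, column $p$ of $X$ and row $p$ of $eY$ are taken from the inverse of the principal submatrix of $1+N$ on $\{m\,;\,\mu_m\ge\mu_p\}$. Therefore $(G_\theta X)_{mp}=e\delta_{mp}$ and $(YG_\theta)_{pm}=\delta_{pm}$ for $\mu_m\ge\mu_p$, which gives
\begin{equation}\label{eq:gauss}
Y_\theta G_\theta X_\theta=1.
\end{equation}
The matrices $X^{\pm1}$ and $Y^{\pm1}$ are triangular for $|\omega|$, as is $G_\theta$. Moreover $(X^{\pm1})_{mp}$ and $(Y^{\pm1})_{pm}$ vanish unless $\mu_m\ge\mu_p$.

\begin{theorem}\label{thm:main}
Let $\M$ be any algebraic holonomic $\D$-module on the affine line. For generic $\theta$ there are isomorphisms $\Gamma_\theta\colon\Phi_\theta\to\hL_\theta$ which carry the grading of $\Phi_\theta$ to the Stokes grading of $\hM$ at infinity. For generic $\theta,\theta'$ satisfying \eqref{eq:range}, the Stokes multiplier from $\theta$ to $\theta'$ is
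\begin{equation}\label{eq:main}
\Gamma_{\theta'}^{-1}\Gamma_\theta=Y_{\theta'}\,G(\theta',\theta)\,X_\theta.
\end{equation}
\end{theorem}

In particular, \eqref{eq:main} gives all Stokes factors and the formal monodromy of $\hM$ at infinity. They are noncommutative polynomials in the $u_c$, the $v_c$, and the entries of the transport matrices of the Stokes local system of $\M$. The coefficients are integers which depend only on $\Sigma$ and the exponents.

The proof occupies the next three subsections. We construct $\Gamma_\theta$ and prove \eqref{eq:main}, and then check (S1) and (S2).

\subsection{Construction of the cycles}
For $\eta\in\Phi_p$, we complete the path $\ell_p$ with coefficient $v_p\eta$ to a cycle $\gamma_p(\eta)$. If $p$ has positive level, we lift the arc and join $c$ to its starting point by a radial ray. This ray and the rays produced by lifting will be called \emph{auxiliary}. An auxiliary ray only carries exponents whose leading terms have a valley centre in its direction.

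The other end is closed by a \emph{tail}, drawn beyond all annuli at $\infty$. In the direction $\omega=\pi$ at infinity, decompose the coefficient as
\[
\sigma=\sigma_{\le1}+\sum_{j>1}(\sigma_j^++\sigma_j^-).
\]
Here $\sigma_{\le1}$ collects the exponents of level at most $1$, and $\sigma_j^\pm$ those of level $j$ whose leading term has $\pm\Im\lambda>0$. The part $\sigma_{\le1}$ continues along the half-line. The part $\sigma_j^\pm$ is transported in $L^{\le j}$ along a lifted arc of angle $\pm\pi/2j$, and is then sent radially to $\infty$.

By Lemma~\ref{lem:chain}(ii), all leading terms that occur on this arc have level $j$ and satisfy $\pm\Im\lambda>0$ at $\omega=\pi$. So none of them has a hill centre on the arc, and all have $\Re\lambda<0$ at its end. Hence $\gamma_p(\eta)$ is a cycle for large $w$ in any direction at distance less than $\pi/2$ from $\theta$. Dually, $\ell'_p$ gives a cocycle $\gamma_p^*$ with values in $\Phi_p$. We obtain maps $\gamma_\theta\colon\Phi_\theta\to\hL_\theta$ and $\gamma^*_\theta\colon\hL_\theta\to\Phi_\theta$.

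\begin{lemma}\label{lem:pair}
Under \eqref{eq:range}, one has $\gamma^*_{\theta'}\gamma_\theta=G(\theta',\theta)$.
\end{lemma}

\begin{proof}
Both maps are defined for $\arg w=(\theta+\theta')/2$. We must show that the added pieces contribute nothing.

Auxiliary rays miss the half-lines, by Convention~\ref{con:generic}(b). An auxiliary ray issued from $A_{c,k}$ can meet an arc in $A_{c,k'}$ only if $k'\le k$, and only if $k'<k$ when it is the initial ray. Its coefficient thus involves only levels $>k'$, and is killed by $u_{p'}$. The same holds dually. Two auxiliary rays pair to zero, since a valley centre of a monomial is not a hill centre of it.

A tail stays within the angle $\pi/2k_0$ of its half-line. By \eqref{eq:range}, it misses the half-line and the tail of the cocycle. It can only meet auxiliary rays of the cocycle. There the pairing vanishes, because no leading term on an arc of the tail has a hill centre on that arc. The tail of the cocycle is treated dually.
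\end{proof}

Set $\Gamma_\theta=\gamma_\theta X_\theta$. By \eqref{eq:gauss}, $Y_\theta\gamma^*_\theta$ is a left inverse of $\Gamma_\theta$. The stationary phase formula gives $\dim\Phi_\theta=\dim\hL_\theta$. So $\Gamma_\theta^{-1}=Y_\theta\gamma_\theta^*$, and \eqref{eq:main} follows from Lemma~\ref{lem:pair}. Taking $\theta'$ close to $\theta$ shows that $\Gamma_\theta$ is locally constant on the set of generic directions.

\subsection{The Stokes filtration}
Let $\theta$ be generic, and $w=re^{i\theta}$ with $r\to\infty$. Call $p$ \emph{left} if $\Re\zeta_p<0$ and \emph{right} if $\Re\zeta_p>0$. The point $x_p$ lies in a valley of $\lambda$ exactly when $p$ is left over $\Sigma$ or right over $\infty$.

\begin{lemma}\label{lem:height}
Let $\eta\in\Phi_p$.
\begin{enumerate}[\rm(i)]
\item If $p$ lies over $c\in\Sigma$, then $\hh(\gamma_p\eta)\le\Re cw+o(r)$.
\item If $x_p$ lies in a valley and $\eta\in\gr_q$, then $\hh(\gamma_p\eta)\le\Re\hq_p+O(1)$.
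\item If $p$ is left over $\infty$, then $\hh(\gamma_p\eta)/r\to-\infty$.
\end{enumerate}
The same estimates hold for $\Gamma_\theta\eta$.
\end{lemma}

\begin{proof}
Put $R=r^{1/(d-1)}$ and $\varrho=rR$, so that $|x_p|\asymp R$ and $|\zeta_p|\asymp\varrho$. Let $\delta>0$ be small, and let $C$ denote positive constants. We move the arc of $\ell_p$ to a radius $\asymp R$, and the arcs of level $j$ in the tail to the radius $\delta r^{1/(j-1)}$.

The rays produced by lifting then carry exponents of higher level, whose real parts are negative and much larger in size than $|xw|$. They play no role in the estimates. Up to the radius $\delta r^{1/(j-1)}$, the exponents of level at most $j$ at $\infty$ are small compared with $|zw|$. The arcs and final rays of the tail lie in a closed subsector of $\Re zw<0$. So the total height on the tail is at most $-|zw|/C$. For $c\in\Sigma$, the total height on the rest of the half-line is at most $\Re cw-|xw|/C+C|x|^{-k}+O(1)$.

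(i) The arc and the initial ray, if present, have total height at most $\Re cw+C\varrho$, and $\varrho=o(r)$.

(ii) The valley containing $x_p$ is the one centred at $a_p$. By Lemma~\ref{lem:chain}(i), throughout this valley $v_p\eta$ has component $\eta$ in $L^\lambda$, and its other components have leading terms with $\Re\lambda'<\Re\lambda$. We may therefore turn the initial ray so that it passes through the critical point $x^*$ of $q+zw$. We follow it from $c$ to the radius $R/\delta$ if $c\in\Sigma$, or to the radius $\delta R$ if $c=\infty$, and turn to $\omega=\eps\pi$ at that radius.

On the ray $x=\rho x^*$, the total height is at most $\Re(q+zw)$. One has
\[
\Re(q+xw)=(\rho-\rho^d/d)\Re\zeta_p+o(\varrho),
\]
together with two derivatives, for $\rho$ in a compact subset of $(0,\infty)$. The main term has negative second derivative, and $\Re(q+xw)$ is critical at $\rho=1$. Closer to $c$, the negative term $\Re\lambda$ dominates. So the maximum on the ray is $\Re\hq_p+O(1)$.

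If $c\in\Sigma$, the arc lies in $\Re xw<0$ and has total height at most $\Re cw-\varrho/C\delta$. If $c=\infty$, it has total height at most $C\delta\varrho$, whereas $\Re\hq_p\ge\varrho/C$. In both cases, for $\delta$ small, everything except the ray lies below $\Re\hq_p-\varrho/C$.

(iii) Here $|\omega_p|>\pi/2$, so $|a_p|+\pi/2k\in(\pi/2,\pi)$. We can therefore turn the initial ray, inside its valley, into the half-plane $\Re zw<0$. With the arc at the radius $\delta R$, the total height is at most $-\delta\varrho/C$. Finally $\varrho/r\to\infty$.

Now $\Gamma_\theta\eta-\gamma_p\eta$ is a sum of terms $\gamma_m\eta_m$, with $m$ in the block of $p$, $|\omega_m|>|\omega_p|$ and $\mu_m>\mu_p$. This gives (i) and (iii) for $\Gamma_\theta\eta$. For (ii), use $\Re\zeta_m=|\Im\zeta_m|\cot|\omega_m|$. If $p$ is left over $\Sigma$, then $|\Im\zeta_m|>|\Im\zeta_p|$, so $\Re\zeta_m<\Re\zeta_p<0$. If $p$ is right over $\infty$, then $|\Im\zeta_m|<|\Im\zeta_p|$, so either $m$ is left or $0<\Re\zeta_m<\Re\zeta_p$. In all cases, \eqref{eq:legendre} and the estimates already proved give
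\begin{equation}\label{eq:lower}
\hh(\Gamma_\theta\eta-\gamma_p\eta)\le\Re\hq_p-\varrho/C.\qedhere
\end{equation}
\end{proof}

The sharp estimate (ii) only covers the points in valleys. Its dual covers the points on hills, and together they suffice.

\begin{proposition}\label{pro:split}
The grading defined by $\Gamma_\theta$ splits the Stokes filtration.
\end{proposition}

\begin{proof}
By \eqref{eq:legendre}, the exponents fall into consecutive groups for $<_\theta$. First come the left points over $\infty$. Then comes one group for each $c\in\Sigma$, in the order of $\Re cw$. Last come the right points over $\infty$. Within the group of $c$, the left points precede $c$, which precedes the right points.

Let $g<_\theta g'$ be consecutive exponents. Let $E\subset\hL_\theta$ be the step of the Stokes filtration indexed by $g$, and let $E'$ be the image under $\Gamma_\theta$ of the summands $\le g$. They have the same dimension by the stationary phase formula, so one inclusion suffices.

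Suppose that $g$ and $g'$ lie in different groups, or that $g$ comes from a point in a valley. Then Lemma~\ref{lem:height} gives $\hh(\xi)-\Re g'\to-\infty$ for each $\xi\in E'$. Hence $E'\subset E$.

In the remaining case, $g'$ comes from a right point over $\Sigma$ or a left point over $\infty$, that is, from a point on a hill. The dual of Lemma~\ref{lem:height} shows that the components of $\Gamma_\theta^{-1}=Y_\theta\gamma_\theta^*$ indexed by the exponents $\ge g'$ are given by cocycles of depth at least $\Re g'-O(1)$. They kill $E$. Hence $E\subset E'$.
\end{proof}

\subsection{End of the proof}
Fix any direction $\theta_0$, and generic directions $\theta_\pm$ very close to it on either side. We use the indices $\pm$ for objects attached to $\theta_\pm$, and set $T=Y_+G(\theta_+,\theta_-)X_-$. In this subsection $\zeta_p$ and $\omega_p$ are evaluated at $\theta_0$, and $p$ is called \emph{real} if $\zeta_p$ is real.

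Let $p$ have level $k$. If $p$ lies over $c\in\Sigma$, the points \emph{subordinate} to $p$ are the points over $c$ of level $\le k$. If $p$ lies over $\infty$, they are the points over $\Sigma$ and the points over $\infty$ of level $\ge k$.

\begin{lemma}\label{lem:wall}
Let $p$ be non-real and $p'$ subordinate to $p$. Then $T_{p'p}$ and $T_{pp'}$ vanish unless $p'$ lies in the block of $p$ and $|\Im\zeta_{p'}|\ge|\Im\zeta_p|$. Moreover $T_{pp}$ is the transport in $L^\lambda$.
\end{lemma}

\begin{proof}
We treat $T_{p'p}$. The case of $T_{pp'}$ is dual, with $\theta_+$ and $\theta_-$ exchanged. Let $\mathcal B$ be the block of $p$ at $\theta_-$.

(a) Let $p$ lie over $c\in\Sigma$. Column $p$ of $X_-$ involves only points $m\in\mathcal B$ with $|\Im\zeta_m|\ge|\Im\zeta_p|$, and these are non-real. For such $m$, the paths $\ell_m$ drawn for $\theta_\pm$ differ only by a small rotation of the half-line. This does not change their crossings with the path $\ell'_{m'}$ drawn for $\theta_+$, if $m'$ is subordinate to $p$. Hence
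\[
T_{p'p}=(Y_+G_+X_-)_{p'p}=(X_+^{-1}X_-)_{p'p}.
\]
The claims follow from the two triangularity properties of $X_\pm$.

(b) Let $p$ lie over $\infty$. For $\eta\in\Phi_p$, write $\xi=\Gamma_-\eta=\sum_{n\in\mathcal B}\gamma_n\eta_n$. Since $G_-X_-=Y_-^{-1}$, one has
\begin{equation}\label{eq:kill}
(\gamma^*_-\xi)_m=0\quad\text{for }m\in\mathcal B\text{ with }|\Im\zeta_m|<|\Im\zeta_p|.
\end{equation}
Merge the arcs of the $\ell_n$ into a single arc, with coefficient $\sigma(\omega)=\sum_{|a_n|<|\omega|}v_n\eta_n$. Since $\eta_n=0$ unless $|\omega_n|\ge|\omega_p|$, this arc stays away from $\omega=0$. Draw the arcs of the $\ell'_m$ of level $k$ nearer to the origin than it. For $m$ subordinate to $p$, there is then a crossing only if $m$ lies over $\infty$, has level $k$, and $b_m$ is in the range of the arc. It contributes the component of $\pm\sigma(b_m)$ on the leading term of $m$.

If $m$ is non-real, this contribution is the same for $\theta_+$ and $\theta_-$, and it is zero unless $m\in\mathcal B$. If $\omega_m=0$, then $|b_m|=\pi/k$, and the valley centres involved lie strictly between $0$ and $b_m$. The contribution vanishes by Lemma~\ref{lem:chain}(iii).

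If $|\omega_m|=\pi$, then either the arc stops short of $b_m$, or all points of level $k$ over $\infty$ with $|\omega|=\pi$ belong to $\mathcal B$. In the latter case, \eqref{eq:kill} says that $\sigma(b_m)$ has no component whose term of level $k$ is positive in the direction $b_m$. By (S2), this holds on both sides of $b_m$. So the contribution vanishes again.

Thus $(\gamma_+^*\xi)_m$ equals $(Y_-^{-1})_{mp}\eta$ for non-real $m\in\mathcal B$, and is $0$ for the other subordinate $m$. The claims follow from the triangularity properties of $Y_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{pro:split} and the uniqueness of the Stokes gradings, it remains to prove (S2) at $\theta_0$.

We apply Lemma~\ref{lem:crit} to the partition of the exponents by the stationary points. Consider $p\ne p'$ whose exponents have a non-real leading difference. If they lie over different points $c,c'\in\Sigma$, then $(c-c')w$ is not real. The paths over $c$ and $c'$ are then disjoint, so $T_{p'p}$ and $T_{pp'}$ vanish. Otherwise, by \eqref{eq:legendre} and after possibly exchanging the two points, $p$ is non-real, $p'$ is subordinate to $p$, and either $p'$ is not in the block of $p$ or $|\Im\zeta_{p'}|<|\Im\zeta_p|$. Lemma~\ref{lem:wall} gives the same vanishing. So Lemma~\ref{lem:crit} applies, and the blocks $T_{p'p}$ with $p'\ne p$ are as required by (S2).

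Since $q\mapsto\hq_p$ respects $\prec$, it now suffices to show that $T_{pp}$ is, up to sign, the transport in $L^\lambda$, for $p$ of positive level. For non-real $p$ this is in Lemma~\ref{lem:wall}.

Suppose that $p$ is real and $x_p$ is at the centre of a valley. By \eqref{eq:lower}, $(Z_\pm)_{pp}\eta$ is the $p$-component of $\gamma_\pm\eta$ in the splitting chosen near $\theta_0$. Take $\arg w=\theta_+$, and represent both cycles as in the proof of Lemma~\ref{lem:height}(ii). This is possible because the half-line and the tail of $\gamma_-\eta$ still point into $\Re zw<0$. The two cycles run along the same ray, where their coefficients have the same component in $L^\lambda$. Their difference involves only leading terms with $\Re\lambda'<\Re\lambda$. So $\hh(\gamma_+\eta-\gamma_-\eta)\le\Re\hq_p-\varrho/C$, and this class has no $p$-component. Hence $(Z_+)_{pp}=(Z_-)_{pp}$, and $T_{pp}$ is the transport by Lemma~\ref{lem:crit}.

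If $x_p$ is at the centre of a hill, the dual argument applies to $\gamma^*_\pm$. As $Y_{pp}$ changes sign, $T_{pp}$ is the opposite of the transport.
\end{proof}

\section{Stokes data at finite distance}\label{sec:finite}

\subsection{Statement of the result}
For $\beta\in\C$, let $K=K_\beta$ be the truncation of $L$ at $\infty$ to the ball of exponents $q$ such that $q+\beta z$ has level $<1$. We index it by the exponents $q+\beta z$. Set $y=w-\beta$ and $\theta=\arg y$.

The leading terms $\lambda$ of the nonzero exponents of $K$ have degree $d=k\in(0,1)$. They define stationary points $m$ by $d\lambda/dz+y=0$, and these tend to $\infty$ as $y\to0$. We define $\Phi_m$, $\zeta_m$, $\omega_m$, $\eps_m$, $\mu_m$ and the blocks as before, with $y$ in place of $w$. We define $a_m$, $b_m$ by the second line of \eqref{eq:ab}. By the stationary phase formula, $\hM$ is smooth at $\beta$ unless $K_\beta\ne0$. Its nonzero exponents at $\beta$ are the critical values $\hq_m\sim(1-1/k)\zeta_m$, with multiplicities $\dim\gr_q$.

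Let $\theta$ be generic, and assume that Convention~\ref{con:generic}(a) also holds for these points. The half-line $\beta+\R_{>0}e^{i\theta}$ contains no singular point of $\hM$, by Convention~\ref{con:generic}(b). Along it we identify $\hL$ with $\Phi_\theta$ by means of $\Gamma_\theta$.

Near $z=\infty$, the maps $v_p$ and $u_p$ of Section~\ref{sec:infty} assemble into $\mathbf v\colon\Phi_\theta\to L_{\omega=\pi}$ and $\mathbf u\colon L_{\omega=0}\to\Phi_\theta$. With $\iota^K,\pi^K$ the inclusion and projection of $K$, set
\[
U_\beta=\pi^K\,\mathbf v\,X_\theta\colon\Phi_\theta\to K_{\omega=\pi},\qquad
V_\beta=Y_\theta\,\mathbf u\,\iota^K\colon K_{\omega=0}\to\Phi_\theta.
\]
Let $\tau_\pm$ be the transport in $K$ from $\omega=0$ to $\omega=\pm\pi$.

Define $v_m\colon\Phi_m\to K_{\omega=0}$ by transporting $\iota^\lambda$ in $K^{\le k}$ from $a_m+\eps_m0$ to $0$. Define $u_m\colon K_{\omega=\pi}\to\Phi_m$ by transporting $\pi^\lambda$ in $K^{\le k}$ from $b_m-\eps_m0$ to $\eps_m\pi$. These maps assemble into $\mathbf v_\beta$ and $\mathbf u_\beta$. Put
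\[
G_\beta=\mathbf u_\beta(\tau_+-\tau_-)\mathbf v_\beta .
\]

\begin{lemma}\label{lem:gramfin}
One has $(G_\beta)_{mm}=\eps_m$. For $m'\ne m$, one has $(G_\beta)_{m'm}=0$ unless $m,m'$ lie in the same block and $|\omega_{m'}|<|\omega_m|$.
\end{lemma}

\begin{proof}
All levels of $K$ are less than $1$. By Lemma~\ref{lem:chain}, we may thus compute $\tau_\pm$ in $K^{\le k}$, where $k$ is the larger of the two levels. For a point of level $k$, the angles $\pm\pi$ lie at distance less than $\pi/k$ from $a$, and the angles $0$ and $2\pi\eps$ lie at distance less than $\pi/k$ from $b$. So Lemma~\ref{lem:chain}(iv) settles the case of different levels.

For equal levels, the two terms are products $uv$ across the angles $\Delta$ and $\Delta-2\pi\eps_{m'}$, where
\[
\Delta=b_{m'}-a_m=\eps_{m'}\pi/k+(1/k-1)(\omega_m-\omega_{m'}).
\]
Both angles lie in $(-\pi/k,\pi/k)$ unless $\eps_{m'}\omega_m\ge|\omega_{m'}|$. In case of equality, $|\Delta|=\pi/k$ and the second angle still lies in that interval. Apply Lemma~\ref{lem:chain}(iii).
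\end{proof}

Hence \eqref{eq:XY} defines matrices $X_\beta$, $Y_\beta$ with $Y_\beta G_\beta X_\beta=1$.

\begin{theorem}\label{thm:finite}
Let $\M$ be any algebraic holonomic $\D$-module on the affine line, and let $K_\beta\neq0$.
\begin{enumerate}[\rm(i)]
\item The counterclockwise monodromy of $\hM$ around $\beta$ is $1-V_\beta\,\tau_+^{-1}\,U_\beta$.
\item In the Stokes grading of $\hM$ at $\beta$ in the direction $\theta$, the inclusions and the projections of the summands with nonzero exponent are the graded components of
\[
V_\beta\,\mathbf v_\beta\,X_\beta\colon\bigoplus_m\Phi_m\to\Phi_\theta,\qquad
Y_\beta\,\mathbf u_\beta\,U_\beta\colon\Phi_\theta\to\bigoplus_m\Phi_m.
\]
The summand with exponent $0$ is the kernel of the second map.
\end{enumerate}
\end{theorem}

\subsection{Hankel cycles and monodromy}\label{sse:hankel}
Let $\delta>0$ be small. Consider the contour which comes from $\infty$ along $\omega=-\pi/2-\delta$, turns counterclockwise on a large circle, and returns along $\omega=\pi/2+\delta$. For $\sigma\in K_{\omega=0}$, let $H(\sigma)$ be its lift, with coefficient $\iota^K\sigma$ transported in $L^{\le1}$. There is no singular direction with $|\omega|\le\delta$. So, by Lemma~\ref{lem:chain}(i), the components outside $K$ satisfy $\Re(q+\beta z)\le-|z|/C$ along the contour. Hence $H(\sigma)$ is a cycle for every $w$ on the half-line $\beta+\R_{>0}e^{i\theta}$. Dually, the contour from $\omega=\pi/2-\delta$ to $\omega=3\pi/2+\delta$ gives a cocycle $H^*$ with values in $K_{\omega=\pi}$.

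Take $w$ large, and draw these contours beyond the arcs of the tails. They then meet $\gamma_p^*$ and $\gamma_p$ only on radial rays. All of these carry levels $>1$, except for the half-line. The two contours cross each other twice, near $\omega=\pm\pi/2$. Using Lemma~\ref{lem:chain} for the last identity, we get
\begin{equation}\label{eq:H}
\Gamma_\theta^{-1}H=V_\beta,\qquad H^*\Gamma_\theta=U_\beta,\qquad H^*H=\tau_+-\tau_-.
\end{equation}

For small $y$, the components outside $K$ decay along the contour, so they can be sent to $\infty$ in the direction where they are created. Thus $H(\sigma)$ is also the class of the lifted contour with coefficient $\sigma$ transported in $K$. The ends of this contour can be turned to $\omega=\pm\pi$. In particular, as $\theta$ varies, $H(\sigma)$ depends only on the flat section $\sigma$ of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}\,\rm(i)]
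In the tail of $\gamma_p(\eta)$, write $\sigma_{\le1}=\sigma_K+\sigma^++\sigma^-$. Here $\sigma_K$ is the component in $K$, and $\sigma^\pm$ collects the exponents for which the linear term of $q+\beta z$ has imaginary part of sign $\pm$. Transport $\sigma^\pm$ in $L^{\le1}$ through the angle $\pm(\pi/2-\delta)$ before sending it to $\infty$. By Lemma~\ref{lem:chain}(ii), on the new rays $\Re(q+\beta z)\le-|z|/C$, and also $\Re yz<0$.

The resulting cycle is valid for all $w$ on the half-line. All its ends decay for all $w$ near $\beta$, except for the end carrying $\sigma_K$. When $y$ turns once counterclockwise, this end must turn once clockwise, with coefficient transported in $K$. This adds $-H(\tau_+^{-1}\sigma_K)$ to the cycle. The formula follows from \eqref{eq:H}.
\end{proof}

\subsection{The Stokes gradings}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\,\rm(ii)]
Put $\Gamma=H\mathbf v_\beta X_\beta$ and $\Gamma^*=Y_\beta\mathbf u_\beta H^*$. By \eqref{eq:H}, these are the two maps of the statement, and $\Gamma^*\Gamma=1$. They define a grading with the correct multiplicities. We check (S1) and (S2).

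\emph{Proof of} (S1). Let $|\omega_m|<\pi/2$, so that $\Re\hq_m\to-\infty$, and let $\eta\in\gr_q\subset\Phi_m$. The sector $|\omega|\le\pi/2+\delta$ lies in the valley centred at $a_m$. By Lemma~\ref{lem:chain}(i), applied at each level $\geq k$, the components of $v_m\eta$ outside $K^\lambda$ are dominated by $\lambda$ in this sector.

In the coordinate $\zeta=yz$ one has $\lambda=-\zeta_m^{1-k}\zeta^k/k$. On a ray with $|\omega|<\pi/2$, the function $\Re(\lambda+\zeta)$ has a unique minimum, of value
\[
-\Bigl(\frac1k-1\Bigr)|\zeta_m|\left(\frac{\cos\bigl((1-k)\omega_m+k\omega\bigr)}{\cos^k\omega}\right)^{1/(1-k)}.
\]
Since $\log\cos$ has negative second derivative, this value has a unique maximum, which is nondegenerate and attained at $\omega=\omega_m$. It tends to $-\infty$ as $\omega\to\pm\pi/2$.

Choose the contour as follows. It follows these minima until $\omega$ is close to $\pm\pi/2$, continues on circular arcs to $\pm(\pi/2+\delta)$, and then goes radially to $\infty$. Multiply it by $x^*/x_m$, so that it passes through the critical point. As in Lemma~\ref{lem:height}(ii), we get $\hh(Hv_m\eta)\le\Re\hq_m+O(1)$.

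The other terms of $\Gamma\eta$ come from points $n$ with $|\omega_n|<|\omega_m|$ and $|\Im\zeta_n|>|\Im\zeta_m|$. These have $\Re\zeta_n>\Re\zeta_m$, hence lower exponents. So the same bound holds for $\Gamma\eta$. Dually, for $|\omega_m|>\pi/2$, the corresponding components of $\Gamma^*$ have depth at least $\Re\hq_m-O(1)$. Of two consecutive exponents, either the lower one has negative real part or the upper one has positive real part. The argument of Proposition~\ref{pro:split} therefore gives (S1).

\emph{Proof of} (S2). Fix $\theta_0$ and $\theta_\pm$ as before, and let $T$ be the transition between the two gradings. Suppose that $|\omega_m|\ne\pi$ at $\theta_0$. By \eqref{eq:jump}, the difference $v_m^--v_m^+$ has only components with a valley centre at $\omega=0$. They have higher level than $m$ if $m$ is non-real, and they lie outside $K^\lambda$ in any case. These components are the images of the maps $v_n^+$, for points $n\ne m$ with $\omega_n=0$. For such $n$, Lemma~\ref{lem:gramfin} shows that $Hv_n^\pm$ is the restriction of $\Gamma_\pm$ to $\Phi_n$.

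Let $m$ be non-real. Column $m$ of $X_{\beta,-}$ involves only non-real points. By what precedes, column $m$ of $T$ agrees with that of $X_{\beta,+}^{-1}X_{\beta,-}$, except in rows of higher level. In particular, it vanishes in the row of the exponent $0$. So $T_{mm}$ is the transport in $K^\lambda$. For $m'$ of level at most $k$, one has $T_{m'm}=0$ unless $m'$ lies in the block of $m$ and $|\Im\zeta_{m'}|\ge|\Im\zeta_m|$. Dually, the same holds for $T_{mm'}$. This gives the assumption of Lemma~\ref{lem:crit}.

If $\omega_m=0$, the description of $v_m^--v_m^+$ shows directly that $T_{mm}$ is the transport. Dually, it is the transport up to sign if $|\omega_m|=\pi$. Now (S2) follows from Lemma~\ref{lem:crit}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Special cases}\label{sec:ex}

\subsection{Regular modules}
If $\M$ is regular everywhere, the stationary points are the points of $\Sigma$. So $X=Y=1$ and $k_0=\infty$. After a rotation, take $\theta=0$ and number $\Sigma$ by increasing imaginary part. Let $\Psi$ be the space of sections of $L$ far to the left. View $u_i$ as a map on $\Psi$ by passing above $c_i$. Evaluating on a Hankel loop around $c_i$ shows that $1-v_iu_i$ is the clockwise monodromy. Passing below $c_i$ therefore replaces $u_i$ by $\mathbb T_i^{-1}u_i$, where $\mathbb T_i=1-u_iv_i$.

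For $\theta'=-\pi+0$, the half-line $\ell_j$ crosses $\ell'_i$ when $i<j$, positively. For $\theta'=\pi-0$, it crosses $\ell'_i$ when $i>j$, negatively. Thus
\begin{align*}
G(-\pi+0,0)&=1+(u_iv_j)_{i<j},\\
\operatorname{diag}(\mathbb T_i)\,G(\pi-0,0)&=\operatorname{diag}(\mathbb T_i)-(u_iv_j)_{i>j}.
\end{align*}
The factor $\operatorname{diag}(\mathbb T_i)$ is the formal monodromy, which identifies the spaces at $\theta'=\pi$ and $\theta'=-\pi$. These are the two matrices of \cite[\S5.2]{DHMS20}.

\subsection{Two irregular singular points}
Suppose that $(c-c')e^{i\theta_0}>0$ for some $c,c'\in\Sigma$, that no other point of $\Sigma$ lies between them, and that $\theta_0$ satisfies Convention~\ref{con:generic}(b). For $\theta_-<\theta_0<\theta_+$, each half-line leaving $c$ crosses each half-line arriving at $c'$ once, negatively. So the block of the Stokes multiplier from the points over $c$ to the points over $c'$ is
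\[
-\,Y_+\,(u_{p'}v_p)_{p',p}\,X_-,
\]
with transport along the segment from $c$ to $c'$. This holds whatever the exponents of $\M$ are.

\subsection{Two points in one block}
Let $k\ge1$. The proof of Lemma~\ref{lem:gram} gives $N_{p'p}=u_{p'}v_p$ for $|\omega_{p'}|>|\omega_p|$, the transport from $a_p$ to $b_{p'}$ being taken in $L^{\le k}$. Suppose that two such points are non-real at $\theta_0$, and that they have the same weight, shared by no other point of the block. By the proof of Lemma~\ref{lem:wall}, $T_{p'p}=(X_+^{-1}X_-)_{p'p}$. Then \eqref{eq:XY} gives
\[
T_{p'p}=\pm\,u_{p'}\,(1-v_{m_n}u_{m_n})\cdots(1-v_{m_1}u_{m_1})\,v_p .
\]
Here $m_1,\dots,m_n$ are the points of the block with larger weight and with $|\omega_p|<|\omega_{m_i}|<|\omega_{p'}|$, listed by increasing $|\omega|$.

For instance, let $L$ have rank one and $k$ be an integer, so that every factor $1-v_mu_m$ vanishes. For $e^{z^{-k}}$, the entry is nonzero exactly when $p,p'$ are adjacent vertices of the polygon of stationary points. For $e^{z^k}$ the weights are ordered in the opposite way, so $n=0$ and the entry is always nonzero.

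\subsection{An elementary connection}
Let $\M$ have the solution $z^\alpha e^{1/z}$, with $\Phi_0=0$. At $\theta_0=0$ there are two stationary points of positive level, with $\zeta_p>0>\zeta_{p'}$. The path $\ell_p$ drawn for $\theta_-<0$ turns from $\vp=\pi$ to $\vp=-\pi$. The path $\ell'_{p'}$ drawn for $\theta_+>0$ turns from $\vp=0$ to $\vp=-2\pi$. They cross twice with the same sign, and the two contributions differ by the monodromy. In suitable bases, the Stokes entry is therefore $\pm(1+e^{2\pi i\alpha})$. For $\alpha=0$ this is the entry $\pm2$ found in \cite[\S7.2]{DHMS20}.

\appendix
\section{Complements on enhanced solutions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Put $\mathcal K=\solE(\M)[1]$, and let $j\colon\Omega\times\R\to\V\times\R$ be the embedding. The restriction of $\mathcal K$ to $c\in\Sigma$ is $\CE\ctens(W_c\boxtimes\C_{\{t\ge0\}})$, where $W_c[-1]$ is dual to the inverse image of $\M$ at $c$. So $W_c$ has cohomology in degrees $-1$ and $0$. By \cite[Proposition~4.7.9]{DK16}, the morphism which glues this restriction to $\CE\ctens j_!F_\Omega[1]$ is an element of
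\begin{equation}\label{eq:glue}
\varinjlim_{s\to+\infty}\Hom\bigl(W_c\boxtimes\C_{\{t\ge-s\}},\ (Rj_*F_\Omega)|_{\{c\}\times\R}[1]\bigr).
\end{equation}

Let $\tilde\jmath$ be the corresponding embedding into the real blow-up, and $S_c$ the boundary circle over $c$. On small sectors, $F_\Omega$ is a direct sum of sheaves $\C_{\{t+\Re q\ge0\}}$. For $q\ne0$, the restriction of $R\tilde\jmath_*\C_{\{t+\Re q\ge0\}}$ to $S_c\times\R$ is the constant sheaf on the product of $\R$ with the closed hills of the leading term. This gives an exact sequence
\[
0\to\gr_0\boxtimes\,\C_{\{t\ge0\}}\to(R\tilde\jmath_*F_\Omega)|_{S_c\times\R}\to(L/L_{\mathrm{mod}})\boxtimes\C_\R\to0,
\]
where $L_{\mathrm{mod}}$ is the subsheaf of solutions of moderate growth. The first arrow is the gluing map of \S\ref{sse:model}.

For $s\ge0$, one has $\RHom(\C_{\{t\ge-s\}},\C_\R)=0$ and $\RHom(\C_{\{t\ge-s\}},\C_{\{t\ge0\}})=\C$. Hence \eqref{eq:glue} equals $\Hom(W_c,R\Gamma(S_c;\gr_0)[1])$. An element of this space is the gluing datum of a complex $P_c$ on $D_c$, with stalk $W_c$ at the centre and equal to $\gr_0[1]$ elsewhere. For this choice, $\CE\ctens R\varpi_*F$ and $\mathcal K$ are obtained from the same objects by the same gluing morphisms. So they are isomorphic.

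The costalk of $P_c$ at the centre is that of $\mathcal K$ at $c$. Since $\solE$ is fully faithful \cite[Theorem~9.5.3]{DK16}, it equals $\RHom_\D(\M,\D/\D(z-c))$, which has cohomology in degrees $0$ and $1$. Therefore $P_c$ is perverse.
\end{proof}

The complex $P_c$ is a concrete form of the enhanced specialization studied in \cite{DK20}, which corresponds to the regular part of the formal completion of $\M$ at $c$. In particular $\dim\Phi_c=\dim\gr_0+\chi(W_c)$ is the dimension of the vanishing cycles of that regular part, which is the multiplicity used in \S\ref{sse:phase}.

\end{document}
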